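# Secure Throughput of Stochastic Wireless Networks with Colluding Eavesdroppers at Unknown Locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information-theoretic security in a large wireless network is usually built from wiretap links, and such links fail to percolate once the eavesdroppers are as dense as the legitimate nodes. This paper shows that the threshold is not a fundamental limit, and determines the limit that replaces it. Legitimate nodes form a Poisson process of unit density in a square of area $n$. Eavesdroppers form a Poisson process of density $\lambda_e$ and pool all their signals. The power gain at distance $r$ is $r^{-2b}$. For every $b>1$ and every $\lambda_e$, all nodes can communicate simultaneously with strong secrecy at a rate of order $(1+\lambda_e)^{-b}n^{-1/2}$, without knowing where any eavesdropper is. For $b>3/2$ and $\lambda_e$ bounded away from zero, a converse shows that this order is optimal in both $n$ and $\lambda_e$. The converse allows arbitrary interaction, cooperation and jamming, and remains valid when the eavesdropper locations are disclosed.

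## I. Introduction

Channel noise can keep a transmission secret from an adversary of unlimited computing power [2]. In a large network, the extent of this protection depends on where the nodes are. Haenggi [3] and Pinto, Barros and Win [1] studied this dependence through the $i\mathcal S$-graph, which joins two nodes when the wiretap channel between them has a positive secrecy rate. Reference [1] also analyzes colluding eavesdroppers, and leaves open what cooperation among the legitimate nodes can achieve.

The graph gives a pessimistic picture. With densities $\lambda_\ell$ and $\lambda_e$, a fraction $\lambda_e/(\lambda_\ell+\lambda_e)$ of the legitimate nodes cannot transmit securely to anyone [1], [3]. Long-range connectivity undergoes a phase transition [4], and no infinite out-component exists when $\lambda_e\ge\lambda_\ell$ [5].

A parallel line of work concerns throughput. Without secrecy, multihop routing gives each of $n$ nodes a rate of order $n^{-1/2}$ [6], [7], and under random fading this exponent is optimal for $b\ge 3/2$ [8]. Koyluoglu, Koksal and El Gamal [9] reach the same order securely for almost all pairs. Against colluding eavesdroppers they need $\lambda_e=O((\log n)^{-2-\epsilon})$, and each transmitter must know whether an eavesdropper is nearby. For unknown locations, Zhang, Fu and Wang [10] use artificial noise and tolerate a colluding density $O(n^{-\epsilon})$. Çapar, Goeckel, Liu and Towsley [11] achieve the lower order $(n\log n)^{-1/2}$ against $o(n/\log n)$ eavesdroppers, and Çapar and Goeckel [12] extend this to any number of non-colluding ones. The cooperative schemes in [13] need eavesdropper channel knowledge and a vanishing density ratio. To our knowledge, the order $n^{-1/2}$ has not been achieved against a constant density of colluding eavesdroppers, even at known locations, and no converse has captured the dependence on that density.

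We address both questions. Our contributions are the following.

- *Secure throughput at every eavesdropper density:* For all $b>1$ and all $\lambda_e$, possibly growing with $n$, we achieve a per-node rate of order $(1+\lambda_e)^{-b}n^{-1/2}$. With high probability, all messages are jointly secret from all eavesdroppers together. The scheme needs no shared keys, no side channel and no knowledge of eavesdropper locations.
- *An upper bound for arbitrary protocols:* We bound the secure throughput of every code. For $b>3/2$ and $\lambda_e$ bounded away from zero, the bounds match up to a constant.
- *The value of location information:* In that range, disclosing all eavesdropper locations improves the throughput by at most a constant factor.

Keys between nearby nodes come from public discussion, as introduced by Maurer [14] and by Ahlswede and Csiszár [15]. This does not suffice, because a constant fraction of the keys is exposed and nobody knows which. Every long path is then likely to be compromised, so the multipath secret sharing of [11], [19] does not suffice either. We therefore apply Reed–Solomon secret sharing [18] recursively at all scales, with rates whose product stays positive. This device goes back to Elias [20], and recursion against random leakage appears in [21]. The converse compares the network with one in which the two sides of a cut are conditionally independent, in the spirit of [23].

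Section II sets up the model. Section III constructs secure transfers between nearby nodes, and Section IV builds the network code from them. Section V proves the upper bound and the scaling law. Section VI discusses what remains open.

## II. System Model

### A. Wireless Propagation Characteristics

The legitimate nodes $\Pi_\ell=\{x_i\}$ form a Poisson process of density $1$ in the square $\mathcal S=[-\sqrt n/2,\sqrt n/2]^2$. Any other fixed density reduces to this one by rescaling. The eavesdroppers $\Pi_e$ form an independent Poisson process of density $\lambda_e$ on $\mathbb R^2$. We write $\mathcal B_z(t)$ for the closed disc with centre $z$ and radius $t$, and $\Pi\{\mathcal A\}$ for the number of points of $\Pi$ in $\mathcal A$.

At time $t$, node $i$ and eavesdropper $e$ receive
$$Y_i(t)=\sum_{k\ne i}h_{ik}X_k(t)+w_i(t),\qquad Z_e(t)=\sum_k h_{ek}X_k(t)+w_e(t).\tag{1}$$
The noises are independent and identically distributed (IID) complex Gaussian variables of unit power. The gains are constant in time, and $|h|^2=r^{-2b}$ on a link of length $r$, where $b>1$. We put $g_{ik}=|x_i-x_k|^{-2b}$.

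The phases of the legitimate gains are arbitrary, but independent of the eavesdroppers. The phases of the eavesdropper gains are IID uniform. This last assumption is used only for the upper bound.

Each node has average power at most $P$. The constants $c,C>0$ may change from line to line. They depend only on $b$ and $P$, and in Section V also on a lower bound $\lambda_0$ for $\lambda_e$.

### B. Wireless Information-Theoretic Security

A permutation of the nodes, called the *pairing*, assigns a destination to each node. In a code of length $T$ and rate $R$, the nodes hold independent uniform messages of at least $TR$ bits each. The input $X_i(t)$ may be any function of the message of node $i$, its private randomness and its past received signals.

The code may depend on the *legitimate network*, which consists of $\Pi_\ell$, the legitimate gains and the pairing. A *blind* code depends on this and on the model parameters only. An *informed* code may also depend on $\Pi_e$, though not on the eavesdropper phases. Its length is fixed, and its power and error constraints hold for every $\Pi_e$.

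The eavesdroppers know the code and all gains. Let $\mathbf Z$ denote all their received signals, and $\mathbf M$ all the messages.

**Definition 2.1 (Secure Throughput).** Fix the legitimate network. The rate $R$ is *achievable with outage $\delta$* if, for every $\epsilon>0$, some code of rate $R$ has total error probability at most $\epsilon$ and satisfies
$$\mathbb P\{I(\mathbf M;\mathbf Z)>\epsilon\}\le\delta .$$
The mutual information is computed for given eavesdropper positions and phases, and the probability is over these. The suprema of the achievable rates for blind and informed codes are $\mathcal R_{\rm blind}(\delta)\le\mathcal R_{\rm inf}(\delta)$.

## III. Secure Transfers Between Nearby Nodes

In this section and the next, let $\lambda=\max\{\lambda_e,1\}$. We add fictitious eavesdroppers so that $\Pi_e$ has density $\lambda$, which can only help the adversary.

### A. Quiet Nodes

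**Definition 3.1 (Quiet Point).** A point $z$ is *$r$-quiet* if $\Pi_e\{\mathcal B_z(t)\}\le4\pi\lambda t^2$ for all $0<t\le r$. It is *quiet* if this holds for all $t>0$.

**Property 3.1.** A fixed point $z$ is quiet with probability at least $1-e^{-1/2}$. It is $r$-quiet but not quiet with probability at most $e^{-r^2}$. If it is quiet, then
$$\sum_{e\in\Pi_e}|z-e|^{-2b}\le\Gamma\triangleq\zeta(b)(4\pi\lambda)^b,\tag{2}$$
where $\zeta$ is the Riemann zeta function.

*Proof.* As a function of $s=\pi\lambda t^2$, the count is a unit-rate Poisson process $N(s)$. Hence $\exp(N(s)-(e-1)s)$ is a martingale of mean one. If $N(s)>4s$, its exponent exceeds $\max\{1/2,2s\}$. The maximal inequality gives both probability bounds. If $z$ is quiet, its $j$-th nearest eavesdropper is at squared distance at least $j/(4\pi\lambda)$, and summing gives (2). ∎

### B. Emulation of an Ideal Network

A *packet* is an element of the field with $2^\beta$ elements, where $\beta$ is large. A *transfer* moves one packet, in either direction, between two legitimate nodes, one of which is designated its *helper*. A transfer from a node to itself is done locally.

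**Definition 3.2 (Ideal Protocol).** In the *ideal network*, transfers are free of errors, and a packet is revealed to the adversary exactly when the helper of its transfer is not quiet. An *ideal protocol* is a finite sequence of transfers, interleaved with randomized local computations. Its list of transfers depends on the legitimate network, but not on $\Pi_e$ or $\beta$.

Each transfer is assigned a *class* $D\ge1$ that is no smaller than its length. Let $m_D$ be the largest number of class-$D$ transfers whose helpers lie in one square of the grid of side $D$. The *cost* of the protocol is $\sum_D D^{4b}m_D$.

**Theorem 3.1.** Suppose that an ideal protocol delivers messages of $\mu$ packets to all destinations. Then there are blind codes for (1), of rate at least
$$\frac{c\,\mu}{\Gamma\sum_D D^{4b}m_D},$$
whose error probability tends to zero as $\beta\to\infty$. Moreover, $I(\mathbf M;\mathbf Z)\to0$ uniformly over all eavesdropper realizations for which the revealed packets are independent of the messages.

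*Proof.* The network is fixed throughout, and "exponentially small" refers to $\beta\to\infty$.

*Frames.* Fix an integer $\kappa\ge6$ with $8\zeta(2b-1)(2/\kappa)^{2b}\le1/100$. Colour the grid of side $D$ periodically with $\kappa^2$ colours. Split the class-$D$ transfers into $\kappa^2m_D$ frames, so that the helpers in a frame lie in distinct squares of one colour.

Each square has $8j$ squares of its colour at index distance $\kappa j$. Endpoints of transfers in two such squares are at least $(\kappa j-3)D\ge\kappa jD/2$ apart. Consequently, for an endpoint $x$ of one transfer and one endpoint $x'$ from each other transfer in its frame,
$$\sum_{x'}|x-x'|^{-2b}\le D^{-2b}/100.\tag{3}$$

*Signalling.* Let $p\le\min\{P,1\}$ and $\nu=pD^{-2b}$. In each transfer of a frame, one endpoint sends a uniform sign $\xi$, scaled to arrive as $\sqrt\nu\,\xi$ at the other endpoint. This takes power at most $p$.

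The real part of the received signal is $\sqrt\nu\,\xi+\Theta$ plus noise of variance $1/2$. The interference $\Theta$ is symmetric and independent of $\xi$, and $\mathbb E\Theta^2\le\nu/100$ by (3). The receiver draws a sign $V$ whose conditional mean is the sine of this real part. Let $S$ be $\xi/10$ plus independent Gaussian noise of variance $1/2$. Appendix A shows that $\xi\to V$ is a binary symmetric channel and that, in nats,
$$I(\xi;V)\ge0.18\,\nu,\qquad I(V;\Theta,S)\le0.06\,\nu.\tag{4}$$

*Keys.* Take $p=\min\{P,1/(100(\Gamma+1))\}$, and let each helper send $T_0=\lceil10\beta/\nu\rceil$ IID signs. We use the one-way key agreement theorem [14]–[17], in the following form. Consider $T_0$ IID copies of $(V,\xi,E)$, and any rate below $I(V;\xi)-I(V;E)$. There are a key $K$ of that rate and a message $F$ of at most $T_0$ bits, both functions of $V^{T_0}$, with two properties:

- $K$ can be recovered from $(F,\xi^{T_0})$ with exponentially small error probability.
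- $(K,F,E^{T_0})$ is exponentially close in total variation to the law in which $K$ is uniform and independent of $(F,E^{T_0})$.

We apply this with $E=(\Theta,S)$. By (4), the key can have $\beta$ bits. The construction does not depend on the eavesdroppers.

Suppose the helper is quiet. Give the adversary the inputs and outputs of all other transfers in the frame, in addition to its own signals. After the other inputs are subtracted, it sees $\xi$ in Gaussian noise independent of the receiver's noise. By (2) and (3), the total signal-to-noise ratio is at most $p(\Gamma+1)\le1/100$. All this data can therefore be simulated from $(\Theta,S)$, and it determines the other keys and messages $F$ in the frame. Different frames are independent.

Replacing the keys one at a time now gives the following. Up to exponentially small total variation, the keys of the transfers with quiet helpers are jointly uniform. They are also independent of the other keys, of all messages $F$, and of the adversary's signals in this phase.

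*Public messages.* Each $F$ is sent to the helper, and each packet is sent after adding its key. For these transmissions use the same frames and signalling, with $p=\min\{P,1\}$. Multiply the codewords by public IID signs, so that the interference is memoryless. By (4), each transfer then has a binary symmetric channel of capacity at least $cD^{-2b}$. It can carry its at most $T_0+\beta$ public bits in $CT_0D^{2b}\le C\beta\Gamma D^{4b}$ channel uses, with exponentially small error probability. By averaging, the public signs can be fixed in advance.

*Rate.* One pass through all frames takes at most $C\beta\Gamma\sum_DD^{4b}m_D$ channel uses. Let $d$ be the number of transfers. To respect their causal order, run $d$ independent copies of the protocol in $2d$ passes, with the $j$-th transfer serving copy $t-j$ in pass $t$. Fresh keys are used each time. This loses a factor of two.

*Secrecy.* Suppose the keys of the quiet helpers were exactly uniform and no decoding error occurred. The public messages would then disclose nothing about $\mathbf M$ beyond the revealed packets. Hence, when those packets are independent of $\mathbf M$, the true law of $(\mathbf M,\mathbf Z)$ is exponentially close to a product law. Since $\mathbf M$ has $O(\beta)$ bits, continuity of conditional entropy gives $I(\mathbf M;\mathbf Z)\to0$. ∎

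The secrecy of a transfer depends only on the surroundings of its helper. A node with an eavesdropper right beside it can therefore still send and receive securely through a quiet neighbour.

## IV. Secure Throughput with Unknown Eavesdropper Locations

**Theorem 4.1.** Let $b>1$ and $P>0$. For all sufficiently large $n$ and all $\lambda_e\ge0$, the following holds with probability at least $1-5n^{-1/2}$ over $\Pi_\ell$. For every pairing and all legitimate phases,
$$\mathcal R_{\rm blind}(n^{-1/2})\ge\frac{c}{(1+\lambda_e)^b\sqrt n}.\tag{5}$$

By Theorem 3.1, it suffices to find a secure ideal protocol of cost $O(\mu\sqrt n)$. We construct one in three steps.

### A. Shielded Hops

Put $q=\lceil4b\rceil+5$ and $\tau=8q^2$. Let $W_0\ge100$ be a perfect square, sufficiently large in terms of $b$, and define
$$W_{k+1}=W_k^2,\qquad L_k=W_k^{\,q}.$$
The *top level* $k^*$ is the largest $k$ with $W_k\le n^{1/(2q^2)}$. Thus $W_{k^*}>n^{1/(4q^2)}$.

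Divide $\mathcal S$ into $N\times N$ square *cells*, where $N=W_{k^*}\lfloor\sqrt n/W_{k^*}\rfloor$. Their side lies between $1$ and $2$. For $k\le k^*$, group the cells into aligned *level-$k$ tiles* of $W_k\times W_k$ cells. Tile coordinates and displacements are measured in cells.

In each nonempty cell, the node nearest the centre serves as a helper. In each nonempty tile, the first helper in a fixed order of the cells is the *leader*. A tile is *$r$-safe* if it contains an $r$-quiet helper, and *safe* if it contains a quiet one.

**Property 4.1.** A tile with $W$ cells per side fails to be safe with probability at most
$$\omega(W)\triangleq(4/5)^W+We^{-W/16}.$$

*Proof.* Select $W$ cells on a subgrid of spacing $\sqrt W$. The discs of radius $\sqrt W/4$ around their helpers do not overlap. Independently, each selected cell therefore contains a $(\sqrt W/4)$-quiet helper with probability at least $(1-e^{-1})(1-e^{-1/2})>1/5$. By Property 3.1, the probability that one of these helpers is $(\sqrt W/4)$-quiet but not quiet is at most $We^{-W/16}$. ∎

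A *shielded hop* from $u$ to $v$ through a tile $Q$ carries one packet. Node $u$ splits the packet into one share for each helper of $Q$, uniformly at random subject to their sum being the packet. Each share goes to its helper and then to $v$. This takes at most $2W^2$ transfers when $Q$ has $W$ cells per side.

Call a procedure *sound* if it always delivers its input, and the law of the packets it reveals does not depend on that input. A shielded hop through a safe tile is sound, because at least one share stays hidden.

Every call of a procedure uses fresh randomness. Given the input of a larger procedure and the randomness used outside its sound calls, the inputs of those calls are determined, and what they reveal has a fixed law. Sound calls can therefore be ignored when checking secrecy.

### B. Links at All Scales

Let $\mathbf e$ be one of the four axis directions. A *level-$k$ link* goes from the leader of a level-$k$ tile $Q$ to the leader of $Q'=Q+L_k\mathbf e$, where both tiles lie in $\mathcal S$. One call of the link carries a block of $B_k$ packets, where
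$$B_0=1,\qquad B_{k+1}=(W_k^2-12W_k)B_k.$$

A level-$0$ link is a shielded hop through $Q$. A level-$(k+1)$ link is defined as follows, with $W=W_k$.

1. The leader of $Q$ forms $B_k$ polynomials of degree less than $W^2-8W$. In each, the lowest $4W$ coefficients are independent and uniform, and the other $W^2-12W$ are data. It evaluates them at $W^2$ distinct field elements, obtaining $W^2$ shares of $B_k$ packets.
2. It sends one share to the leader of each of the $W^2$ level-$k$ subtiles of $Q$, by shielded hops through $Q$.
3. Each share travels along a *lane* of $L_k$ consecutive level-$k$ links in direction $\mathbf e$. Since $L_k^2=L_{k+1}$, it reaches the corresponding subtile of $Q'$.
4. The shares go to the leader of $Q'$ by shielded hops through $Q'$. That leader decodes the Reed–Solomon code.

Operations involving a nonexistent leader are omitted, and missing packets are set to zero. The lanes form $W$ *bands*. Each band consists of the $W$ lanes that start in one row of subtiles parallel to $\mathbf e$.

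**Definition 4.1 (Good Link).** A level-$0$ link is *$r$-good* if $Q$ and $Q'$ are $r$-safe. A level-$(k+1)$ link is *$r$-good* if $Q$ and $Q'$ are $r$-safe and at most four of its bands contain a level-$k$ link that is not $r$-good. *Good* means $r$-good with $r=\infty$.

**Property 4.2.** A good link is sound.

*Proof.* This is clear at level $0$. At level $k+1$, the shielded hops are sound. By induction, so are all lanes outside at most four bands. At most $4W$ shares can thus be corrupted. The code has minimum distance $8W+1$, so decoding succeeds.

Apart from sound calls, everything revealed is a function of those shares and of independent randomness. Any $4W$ shares are uniform and independent of the data, because the lowest $4W$ coefficients enter them through an invertible Vandermonde matrix. ∎

**Property 4.3.** A level-$k$ link fails to be good with probability at most $W_k^{-\tau}$.

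*Proof.* At level $0$ the probability is at most $2\omega(W_0)\le W_0^{-\tau}$. Assume the claim at level $k$, put $W=W_k$ and $r=W/2$, and consider a level-$(k+1)$ link.

Whether a link is $r$-good depends only on the legitimate nodes in the convex hull of its two tiles, and on the eavesdroppers within distance $r$ of that hull. Bands are at least $W$ wide. Hence pairwise nonadjacent bands fail independently, where a band *fails* if it contains a link that is not $r$-good.

A band has $W^{q+1}$ links, and a good link is $r$-good. So a band fails with probability at most $W^{q+1-\tau}$. Among any five bands, three are pairwise nonadjacent. Our link therefore fails to be $r$-good with probability at most $2\omega(W^2)+W^3(W^{q+1-\tau})^3$.

If the link is $r$-good but not good, one of the at most $2W^{2q+2}$ helpers in its hull is $r$-quiet but not quiet. By Property 3.1, the total probability of not being good is at most
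$$2\omega(W^2)+W^{3q+6-3\tau}+2W^{2q+2}e^{-W^2/4}.$$
Since $\tau\ge3q+7$ and $W_0$ is large, this is at most $W^{-2\tau}=W_{k+1}^{-\tau}$. ∎

The next property shows that this reliability has only a constant price. Let $f_k$ be the largest number of packets carried by a level-$k$ link, and let $\phi_k=f_kL_k/W_k^2$.

**Property 4.4.** If links below the top level are called only through the recursion, then the total cost of all transfers inside links is at most $C\phi_{k^*}$.

*Proof.* A level-$k$ link lies on at most $L_k$ lanes. Each lane carries at most $f_{k+1}/(W_k^2-12W_k)$ packets. Hence
$$\phi_k\le\frac{\phi_{k+1}}{1-12/W_k},\qquad\text{and so}\qquad\phi_k\le2\phi_{k^*}.$$

Let $k\ge1$. A level-$k$ tile is an end of at most eight links. In Step 2 or Step 4, each of them sends at most $2f_k$ packets by shielded hops through the tile. This gives at most $32W_k^2f_k$ transfers, to which we assign the class $3W_k$. A grid square of that side meets at most $16$ tiles. The cost at level $k$ is thus at most
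$$CW_k^{4b+2}f_k=CW_k^{4b+4-q}\phi_k\le C\phi_k/W_k.$$
At level $0$ we use the constant class $6L_0$, and the cost is at most $C\phi_0$. Summing over $k$ proves the claim. ∎

### C. Routing

*Proof of Theorem 4.1.* Write $W=W_{k^*}$ and $L=L_{k^*}$. In this proof, tiles and links are those of the top level. Let $\mathcal G$ be the event that all links are good, all tiles are safe, and no tile contains more than $8W^2$ nodes.

There are at most $4n$ links, and $W^{-\tau}\le n^{-2}$. Properties 4.1 and 4.3 and a Chernoff bound give
$$\mathbb P\{\mathcal G^c\}\le4/n+n\big(\omega(W)+e^{-W^2}\big)\le5/n.$$
By Markov's inequality, $\mathbb P\{\mathcal G^c\mid\Pi_\ell\}\le n^{-1/2}$ with probability at least $1-5n^{-1/2}$. Fix such a $\Pi_\ell$.

We use two-stage routing as in [22]. There are $m=(N/W)^2$ tiles, and each message consists of $m$ blocks, so that $\mu=mB_{k^*}$. A source sends its message to its leader by shielded hops through its own tile. One block is routed to the leader of each tile, and from there to the leader of the destination's tile. Shielded hops through that tile complete the delivery. At most $16W^2$ blocks are routed between any ordered pair of tiles.

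The route from tile $(x,y)$ to tile $(x',y')$ has three parts.

1. Horizontal links lead toward $x'$ until they reach $(x'',y)$ with $|x''-x'|<L$.
2. Shielded hops through $(x'',y)$ lead to the leader of $(x',y'')$. Here $y''$ lies between $y$ and $y'$, with $y''\equiv y'\pmod L$ and $|y''-y|<L$.
3. Vertical links lead to $(x',y')$.

A horizontal link serves at most $2N/L$ origin tiles, and a vertical link at most $2N/L$ target tiles. Therefore $f_{k^*}\le(2N/L)\cdot16W^2\mu$, which gives $\phi_{k^*}\le32\mu\sqrt n$. By Property 4.4, the links cost at most $C\mu\sqrt n$.

It remains to count the shielded hops outside links. A given tile is used in Part 2 by at most $(2N/L)(2L/W)(N/W)=4m$ ordered pairs, and hence by at most $64W^2\mu$ packets. Sources and destinations add at most $16W^2\mu$ packets. We assign the class $6L$ to the resulting transfers. A grid square of that side meets at most $C(L/W)^2$ tiles, so these transfers cost at most
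$$CL^{4b}\,(L/W)^2\,W^4\mu\le CL^q\mu=CW^{q^2}\mu\le C\mu\sqrt n.$$

On $\mathcal G$, every link and hop just used is sound. The messages are then delivered, and the revealed packets are independent of them. Delivery and cost do not depend on $\Pi_e$, and $\mathcal G$ has positive conditional probability, so both conclusions about them hold for every $\Pi_e$. Theorem 3.1 and $\Gamma\le C(1+\lambda_e)^b$ now give (5). ∎

Thus any fixed density of colluding eavesdroppers, however large, costs only a constant factor relative to multihop routing without secrecy. This includes densities at which the $i\mathcal S$-graph has no infinite out-component.

## V. Upper Bound on the Secure Throughput

Define
$$\Psi_b(n)=\begin{cases}\sqrt n,&b>3/2,\\ \sqrt n\,\log n,&b=3/2,\\ n^{2-b},&1<b<3/2.\end{cases}$$

**Theorem 5.1.** Let $b>1$, $P>0$ and $\lambda_0>0$, and let the pairing be uniformly random. For every $\eta\in(0,1)$, uniformly in $\lambda_e\ge\lambda_0$,
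$$\mathbb P\left\{\mathcal R_{\rm inf}(1/2)>\frac{C}{\eta}\,\frac{\Psi_b(n)}{\lambda_e^{\,b}\,n}\right\}\le\eta+o(1).\tag{6}$$

The proof shows that the adversary can estimate every transmitted symbol with error variance of order $\lambda_e^{-b}$. It then shows that only this residual error can carry secrets across a cut.

### A. A Cut Without Short Links

As in [24], we avoid cutting short links. Join two nodes if their distance is at most $1/3$. Let $A$ be the union of the connected components that meet the left half-plane, and let $B$ contain the other nodes. We write $i\perp j$ when $i$ and $j$ are on opposite sides.

Let $\mathcal K_i$ be the set of nodes within distance $1/3$ of $x_i$, including $i$, and let $k_i=\#\mathcal K_i$. All of $\mathcal K_i$ is on the same side as $i$.

Toss independent fair coins to assign each eavesdropper to side $A$ or side $B$. Call an eavesdropper *usable for $i$* if it is at distance at least $1/6$ from every node outside $\mathcal K_i$. Let $\rho_i$ be the least radius such that $\mathcal B_{x_i}(\rho_i)$ contains at least $3k_i$ usable eavesdroppers assigned to each side. Define
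$$a_i=3k_i\rho_i^{2b}(1+6\rho_i)^{2b},\qquad \chi_i=(1+\lambda_e^ba_i)\Big(1+\sum_{k\notin\mathcal K_i}g_{ik}\Big).$$

Appendix B proves that
$$\mathbb E\,\Xi\le C\Psi_b(n),\qquad\text{where}\quad\Xi\triangleq\sum_{i\perp j}g_{ij}\chi_i\chi_j.\tag{7}$$
It also shows that, with probability $1-o(1)$, at least $n/10$ sources in $A$ have their destinations in $B$.

### B. Estimation of the Transmitted Signals

Fix all positions and coin tosses. Let $\mathbf Z(t)$ and $\mathbf w(t)$ be the vectors of eavesdropper signals and noises. We omit the time index when convenient.

**Property 5.1.** For each node $i$ there is a row vector $\mathbf t_i$, supported on eavesdroppers assigned to the side of $i$ and determined by their gains from $\mathcal K_i$, such that
$$\widehat X_i\triangleq\mathbf t_i\mathbf Z=X_i+E_i,\qquad E_i=\sum_{k\notin\mathcal K_i}\alpha_{ik}X_k+\mathbf t_i\mathbf w .$$
The following statements hold with respect to the random phases.

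(a) Given the gains from $\mathcal K_i$, the coefficients $\alpha_{ik}$ are independent and have mean zero. Also, $\mathbb E\|\mathbf t_i\|^2\le a_i$ and $\mathbb E|\alpha_{ik}|^2\le a_ig_{ik}$.

(b) If all gains from $x_i$ to the eavesdroppers assigned to its side are multiplied by $e^{\mathrm i\varphi}$, then $\mathbf t_i$ is multiplied by $e^{-\mathrm i\varphi}$, and all other $\mathbf t_k$ are unchanged.

*Proof.* Take the $3k_i$ nearest usable eavesdroppers assigned to the side of $i$, and split them into three groups of $k_i$. In each group, choose a unit row vector $\mathbf u$ that annihilates the gain vectors of the other $k_i-1$ nodes of $\mathcal K_i$. Choose it as a function of their span. Let $\gamma$ be its product with the gain vector of node $i$. Keep the group with the largest $|\gamma|$, and put $\mathbf t_i=\mathbf u/\gamma$. This gives the stated form of $\widehat X_i$, as well as (b).

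In each group, some entry of $\mathbf u$ has modulus at least $k_i^{-1/2}$, and every gain from $x_i$ has modulus at least $\rho_i^{-b}$. Conditioned on all phases but the corresponding one, $\gamma$ is uniform on a circle of radius at least $1/y$, where $y=\sqrt{k_i}\,\rho_i^b$. Such a point falls in a given disc of radius $s$ with probability at most $sy$. The three groups are independent, so the selected $\gamma$ satisfies $\mathbb P\{|\gamma|\le s\}\le(sy)^3$. Integration gives
$$\mathbb E\|\mathbf t_i\|^2=\mathbb E|\gamma|^{-2}\le3k_i\rho_i^{2b}.$$

For $k\notin\mathcal K_i$, we have $\alpha_{ik}=\sum_et_{ie}h_{ek}$, and the phases of these $h_{ek}$ are independent of $\mathbf t_i$ and of each other. Every selected eavesdropper $e$ satisfies $|x_k-e|\ge1/6$. Therefore $|x_i-x_k|\le(1+6\rho_i)|x_k-e|$, that is, $|h_{ek}|^2\le(1+6\rho_i)^{2b}g_{ik}$. Statement (a) follows. ∎

The estimates $\widehat X_i$ mix signals from both sides of the cut, and conditioning on them could create dependence between the sides. We cancel this mixing to first order. With fresh independent complex Gaussian noises $w_i'$ of power $\lambda_e^{-b}$, define
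$$J_i=\widehat X_i-\sum_{j\perp i}\alpha_{ij}\widehat X_j+w_i'=F_i-\Delta_i+w_i'.\tag{8}$$
Here
$$F_i=X_i+\sum_{k\notin\mathcal K_i,\;k\not\perp i}\alpha_{ik}X_k+\mathbf t_i\mathbf w,\qquad\Delta_i=\sum_{j\perp i}\alpha_{ij}E_j.$$
The adversary can generate the sequence $\mathbf J$ of all $J_i(t)$ from $\mathbf Z$. The term $F_i$ involves only inputs and eavesdropper noises from the side of $i$.

### C. Information Across the Cut

*Proof of Theorem 5.1.* Consider an informed code of length $T$, and for the moment fix the eavesdropper phases too. Let $U_A$ consist of the messages, private randomness and received signals of the nodes in $A$. Include in it also the noises at the finitely many eavesdroppers selected for those nodes. Define $U_B$ in the same way. Let $\mathsf P$ be the law of $(U_A,U_B,\mathbf J)$.

*A reference law.* Let $\mathsf Q$ be the law obtained by running the same code with two changes at each time. First, $J_i=F_i+w_i'$. Second,
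$$Y_j=\sum_{k\ne j,\;k\not\perp j}h_{jk}X_k+\sum_{i\perp j}h_{ji}J_i+w_j.$$
The density of $\mathsf Q$ is a function of $(U_A,\mathbf J)$ times a function of $(U_B,\mathbf J)$. Thus $U_A$ and $U_B$ are independent given $\mathbf J$ under $\mathsf Q$. It follows that $I(U_A;U_B\mid\mathbf J)\le\mathsf D$ under $\mathsf P$, where $\mathsf D$ is the relative entropy of $\mathsf P$ with respect to $\mathsf Q$.

At each time the two laws differ only in the means of Gaussian variables. The chain rule gives, in nats,
$$\mathsf D=\sum_{t=1}^T\mathbb E_{\mathsf P}\Big[\lambda_e^b\sum_i|\Delta_i|^2+\sum_j\Big|\sum_{i\perp j}h_{ji}(J_i-X_i)\Big|^2\Big].\tag{9}$$

*Averaging over the phases.* Let $\langle\cdot\rangle$ denote the average over time, signals and eavesdropper phases. The inputs are independent of these phases and of the eavesdropper noises, because the eavesdroppers are passive. Property 5.1(a) and the power constraint give
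$$\langle|E_i|^2\rangle,\ \langle|F_i-X_i|^2\rangle\le a_i\Big(1+P\sum_{k\notin\mathcal K_i}g_{ik}\Big)\le C\lambda_e^{-b}\chi_i.\tag{10}$$
For $j\perp i$, the errors $E_j$ are independent of the phases at the eavesdroppers assigned to the side of $i$. Hence
$$\langle|\Delta_i|^2\rangle\le C\lambda_e^{-b}a_i\sum_{j\perp i}g_{ij}\chi_j.\tag{11}$$

Next, the variables $J_i-X_i$ on one side are mutually orthogonal. To see this, take distinct $i,i'$ on the same side and apply the rotation in Property 5.1(b), which preserves the law of the phases. It multiplies $F_i-X_i-\Delta_i$ by $e^{-\mathrm i\varphi}$. It turns $F_{i'}-X_{i'}-\Delta_{i'}$ into an affine function of $e^{\mathrm i\varphi}$. The product of the first with the conjugate of the second averages to zero over $\varphi$. The noises $w'$ are independent of everything else in these expressions.

The phase average of $\mathsf D/T$ is therefore
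$$\sum_i\Big[\lambda_e^b\langle|\Delta_i|^2\rangle+\langle|J_i-X_i|^2\rangle\sum_{j\perp i}g_{ij}\Big].$$
Insert (8), (10) and (11), and use
$$\lambda_e^ba_i\Big(1+\sum_{j\perp i}g_{ij}\Big)\le\chi_i,\qquad\chi_i\ge1,\qquad\lambda_e^{-b}\le\lambda_0^{-b}.$$
This bounds the phase average by $C\lambda_e^{-b}\,\Xi$.

*From divergence to rate.* Now condition only on the legitimate network. By Markov's inequality,
$$\mathsf D\le CT\lambda_e^{-b}\,\mathbb E\{\Xi\mid\Pi_\ell\}$$
with probability at least $3/4$ over the eavesdroppers and coin tosses. If $R$ is achievable with outage $1/2$, then for each $\epsilon$ some realization satisfies both this inequality and $I(\mathbf M;\mathbf Z)\le\epsilon$.

Let $\mathbf M_{AB}$ be the messages going from $A$ to $B$. For that realization,
$$I(\mathbf M_{AB};U_B)\le I(\mathbf M_{AB};\mathbf J)+I(U_A;U_B\mid\mathbf J)\le\epsilon+\mathsf D.$$
These messages are decoded from $U_B$. If there are at least $n/10$ of them, Fano's inequality and $\epsilon\to0$ give
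$$nR\le C\lambda_e^{-b}\,\mathbb E\{\Xi\mid\Pi_\ell\}.$$
A last application of Markov's inequality, with (7), proves (6). ∎

### D. The Scaling Law

**Corollary 5.1.** Let $b>3/2$, let $\lambda_e=\lambda_e(n)$ be bounded away from zero, and let the pairing be uniformly random. For any outage level $\delta\in[n^{-1/2},1/2]$,
$$\mathcal R_{\rm blind}(\delta)=\Theta\!\left(\frac1{\lambda_e^{\,b}\sqrt n}\right)\qquad\text{and}\qquad\mathcal R_{\rm inf}(\delta)=\Theta\!\left(\frac1{\lambda_e^{\,b}\sqrt n}\right).$$
That is, the ratio of either throughput to $\lambda_e^{-b}n^{-1/2}$ is bounded away from zero and infinity in probability.

*Proof.* Both throughputs lie between $\mathcal R_{\rm blind}(n^{-1/2})$ and $\mathcal R_{\rm inf}(1/2)$. Apply Theorems 4.1 and 5.1. ∎

The factor $\lambda_e^b$ is the scale of the stable law found in [1] for the power collected by colluding eavesdroppers. That law has infinite mean, and the network contains nodes at which the collected power is polynomially larger in $n$. The corollary shows that the typical value nevertheless governs the throughput.

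## VI. Conclusions

We determined the order of the secure throughput of a Poisson network with colluding eavesdroppers, for $b>3/2$ and $\lambda_e$ bounded away from zero. There is no critical eavesdropper density. The throughput keeps the order $n^{-1/2}$ at every fixed density, and decays as $\lambda_e^{-b}$ when the density grows. Knowledge of the eavesdropper locations, beamforming and cooperative jamming can improve only the constant.

For $1<b\le3/2$, the bounds agree in their dependence on $\lambda_e$ but not on $n$. They differ by a factor $\log n$ at $b=3/2$, and by $n^{3/2-b}$ below it. Whether the gains of hierarchical cooperation [8] survive a secrecy constraint in this range remains open. We have not optimized constants or delay, and we have not considered active adversaries.

## Appendix A: Derivation of (4)

A sign with mean $v$ has entropy $\ln2-\psi(v)$, where
$$\psi(v)=\sum_{j\ge1}\frac{v^{2j}}{2j(2j-1)},\qquad\text{so that}\qquad v^2/2\le\psi(v)\le v^2.$$
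Averaging over the receiver noise gives $\mathbb E\{V\mid\xi,\Theta\}=e^{-1/4}\sin(\sqrt\nu\,\xi+\Theta)$. Since $\Theta$ is symmetric,
$$\mathbb E\{V\mid\xi\}=\xi\,e^{-1/4}\sin(\sqrt\nu)\,\mathbb E\cos\Theta .$$
The channel is thus binary symmetric, and $V$ is uniform. For $\nu\le1$, the coefficient of $\xi$ is at least $e^{-1/4}\cdot\frac56\sqrt\nu\cdot0.995>0.6\sqrt\nu$. This gives $I(\xi;V)\ge0.18\nu$.

Let $\bar\xi=\mathbb E\{\xi\mid S\}$. Then $\mathbb E\bar\xi^2\le2I(\xi;S)\le\ln(1.02)\le0.02$. Also,
$$\mathbb E\{V\mid\Theta,S\}=e^{-1/4}\big(\bar\xi\sin\sqrt\nu\,\cos\Theta+\cos\sqrt\nu\,\sin\Theta\big).$$
Therefore $I(V;\Theta,S)\le2\nu\,\mathbb E\bar\xi^2+2\,\mathbb E\Theta^2\le0.06\nu$.

## Appendix B: Derivation of (7)

We use the Mecke formula [25]. It expresses the expectation of a sum over distinct Poisson points as an integral, in which those points are added to the process.

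*Local moments.* Add points $x,y\in\mathcal S$ to $\Pi_\ell$. We claim that all moments of $\chi_x$ are bounded, uniformly in $x$, $y$, $n$ and $\lambda_e\ge\lambda_0$.

The count $k_x$ is at most $2$ plus a Poisson variable of mean $\pi/9$. The sum $\sum_{k\notin\mathcal K_x}g_{xk}$ has bounded moments by Campbell's theorem, because its terms are at most $3^{2b}$ and $b>1$. It remains to bound $\rho_x$.

Let $\varrho\ge1$ be the least number such that $\Pi_\ell\{\mathcal B_x(t+1/6)\}\le18t^2$ for all $t>\varrho$. Poisson tail bounds show that $\varrho$ has bounded moments of all orders.

The usable region contains $\mathcal B_x(1/6)$, and each legitimate node excludes an area of at most $\pi/36$. For $t>\varrho$, at least half of $\mathcal B_x(t)$ is therefore usable. It follows that, for every $t>0$, the usable part of $\mathcal B_x(t)$ has area at least $\pi t^2/(36\varrho^2)$.

Given $\Pi_\ell$, the eavesdroppers assigned to either side form a Poisson process of density $\lambda_e/2$. Hence $\lambda_e\rho_x^2\le C\varrho^2\max\{G_1,G_2\}$, where $G_1$ and $G_2$ are conditionally gamma distributed with shape $3k_x$ and unit scale. All moments of $\lambda_e\rho_x^2$ are thus bounded. Since $\lambda_e\ge\lambda_0$, so are those of $\rho_x$, of $\lambda_e^ba_x$ and of $\chi_x$.

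*Position of the cut.* Write $x^{(1)}$ for the horizontal coordinate of $x$, and $s^\pm=\max\{\pm s,0\}$. If $x\in A$ and $y\in B$, then $y^{(1)}\ge0$ and $|x-y|>1/3$.

If in addition $x^{(1)}>0$, a self-avoiding path with steps of length at most $1/3$ leads from $x$ to the left half-plane. It avoids $y$ and has at least $3x^{(1)}$ steps. The expected number of self-avoiding $j$-step paths from $x$ is at most $(\pi/9)^j\le e^{-j}$. The event therefore has probability at most $e^{-3x^{(1)}}$.

By the Cauchy–Schwarz inequality and the moment bounds,
$$\mathbb E\,\Xi\le C\int_{\mathcal S}e^{-(x^{(1)})^+}\int_{\substack{y^{(1)}\ge0\\|x-y|>1/3}}\frac{dy\,dx}{|x-y|^{2b}}\le C\sqrt n\int_{-\sqrt n}^{\sqrt n}e^{-s^+}(1+s^-)^{2-2b}\,ds\le C\Psi_b(n).$$

The same path estimate shows that the expected number of nodes of $A$ in the right half-plane is $O(\sqrt n)$. Hence $A$ and $B$ each have at least $n/3$ nodes with probability $1-o(1)$. The number of pairs going from $A$ to $B$ is then hypergeometric, with mean at least $n/6$ and variance at most its mean. By Chebyshev's inequality, it is at least $n/10$ with probability $1-o(1)$.
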